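\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\def\kk{{\Bbbk}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Ga{{\mathbb G_{\mathrm a}}}
\def\Gm{{\mathbb G_{\mathrm m}}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cW{{\mathcal W}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\p{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Lie}{Lie}
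\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}
\sloppy
\title[A birational Chevalley theorem]
{A birational Chevalley theorem for automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an algebraic variety in characteristic zero, and let $R(X)$ be the field of rational functions that are constant along every birational ruling of $X$. We prove that no one-parameter family of birational transformations of $X$ degenerates on $R(X)$. We deduce that the group $\Aut^\circ(X)$, which may have infinite dimension, acts on $R(X)$ through an abelian variety. For affine $X$, this means that, modulo a finite-dimensional abelian quotient, $\Lie(\Aut(X))$ lies in the span over the function field of derivations that are locally nilpotent on birational models of $X$. As an application, a complex variety with a transitive automorphism group and with trivial Albanese variety is unirational, and is stably birational to a flexible variety.
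\end{abstract}
\subjclass[2020]{Primary 14J50, 14E07; Secondary 14R20, 14M20, 17B66}
\keywords{Automorphism group, ind-group, locally nilpotent derivation, ruling, unirational variety, specialization of birational types}
\maketitle
{\footnotesize \tableofcontents}

\section{Introduction}
The base field $\kk$ is algebraically closed of characteristic zero. Varieties are irreducible and separated, and all subfields of function fields contain $\kk$. We write $q(X)$ for the dimension of the Albanese variety of a smooth projective model of a variety $X$.

A \emph{family of automorphisms} of $X$ parameterized by a variety $V$ is an automorphism of $X\times V$ over $V$. The members of those families that contain the identity form a normal subgroup $\Aut^\circ(X)$ of $\Aut(X)$. If $X$ is affine, this is the neutral component of the ind-group $\Aut(X)$, see \cite[Proposition~2.2.1]{FK18}.

For a complete variety $X$, the group $\Aut^\circ(X)$ is algebraic. By Chevalley's theorem, it is an extension of an abelian variety by a group generated by copies of $\Ga$ and $\Gm$. In general, $\Aut^\circ(X)$ has infinite dimension. For affine $X$, much is known about the subgroups generated by algebraic groups, and about the subalgebras of $\Lie(\Aut(X))$ generated by locally finite derivations. It is less clear how much of the action of $\Aut^\circ(X)$ they account for.

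\begin{que}\label{que}
Consider the field of rational functions on $X$ that are invariant under all actions of $\Ga$ and $\Gm$. Does $\Aut^\circ(X)$ act on this field through an abelian variety?
\end{que}

We show that the answer is affirmative for every variety, provided that $\Ga$ and $\Gm$ are allowed to act on birational models of $X$.

A \emph{ruling} of a function field $K$ is a subfield $M$ such that $K=M(t)$ with $t$ transcendental over $M$. We set
\[R(X)=\bigcap\,\{M\mid M\ \text{is a ruling of}\ \kk(X)\},\]
with $R(X)=\kk(X)$ if $X$ is not ruled. This is the field of common invariants of all $\Ga$- and $\Gm$-actions on the varieties birational to $X$, see Lemma~\ref{lem:ros}. It is thus a birational counterpart of the Makar-Limanov invariant. The general fibers of the rational map defined by $R(X)$ are unirational, see Proposition~\ref{prop:fibers}.

\begin{thm}\label{main-thm}
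For every variety $X$ there are an $\Aut(X)$-stable dense open subset $U\subset X$ and a smooth surjective $\Aut(X)$-equivariant morphism $\pi\colon U\to Y$, with $\kk(Y)=R(X)$, such that the image of $\Aut^\circ(X)$ in $\Aut(Y)$ is an abelian variety $A$ of dimension at most $q(X)$. In particular, if $q(X)=0$, then $\Aut^\circ(X)$ acts trivially on $R(X)$.
\end{thm}

In terms of derivations, this reads as follows.

\begin{cor}\label{cor:lie}
Let $X$ be an affine variety. Then $\Lie(\Aut(X))$ has an ideal $\fn$ with abelian quotient of dimension at most $q(X)$, such that every element of $\fn$ is of the form
\[f_1\p_1+\cdots+f_r\p_r,\qquad f_i\in\kk(X),\]
where each $\p_i$ is a locally nilpotent derivation on an affine variety birational to $X$.
\end{cor}

Let $\SAut(E)$ be the group generated by the $\Ga$-subgroups of $\Aut(E)$. An affine variety $E$ is \emph{generically flexible} if $\SAut(E)$ has an open orbit. In the next corollary, nothing is assumed about algebraic subgroups of $\Aut(X)$.

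\begin{cor}\label{cor:hom}
Suppose that $\Aut^\circ(X)$ has a dense orbit in $X$.
\begin{itemize}
\item[$(a)$] The Albanese map of $X$ is dominant. Its general fibers are irreducible, unirational, and stably birational to generically flexible affine varieties. In particular, $X$ is unirational if and only if $q(X)=0$.
\item[$(b)$] If $\Aut^\circ(X)$ is transitive, then the Albanese map is an \'etale locally trivial fiber bundle with unirational fiber.
\end{itemize}
If $\kk$ is uncountable and $\Aut(X)$ is transitive, then so is $\Aut^\circ(X)$.
\end{cor}

These results follow from a theorem on the whole group $\Bir(X)$. Let $C$ be a smooth curve. By a \emph{birational family} over $C$ we mean a birational self-map of $X\times C$ over $C$. It is \emph{regular at} $c\in C$ if it maps the fiber $X\times\{c\}$ birationally onto itself; otherwise it \emph{degenerates} at $c$. For instance, a nontrivial action of $\Ga$ or $\Gm$ degenerates at infinity.

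\begin{thm}\label{thm:bir}
Every birational family of $X$ over $C$ induces a birational family on $R(X)$ that is regular at all points of $C$, and all members of the induced family lift to $\Bir(X)$. Among the $\Bir(X)$-stable subfields that are algebraically closed in $\kk(X)$, the field $R(X)$ is the largest one on which no birational family of $X$ degenerates.
\end{thm}

In other words, $\Bir(X)$ is an extension of a group that behaves like a complete one by a group that acts along a fibration with unirational fibers. The quotient need not be an abelian variety, see Remark~\ref{rem:cubic}.

We now compare these statements with earlier work. Groups generated by algebraic subgroups, and their Lie algebras, are studied in \cite{KZ24}. A solvable Lie algebra generated by finitely many locally finite derivations is locally finite; this is proved in \cite{Zai26} for the affine plane and in \cite{Bel26} in general. See \cite{CKRvS26b, PZ26} for solvable groups. The closest result on the full group $\Aut^\circ(X)$ is due to Perepechko \cite{Per26}: if $X$ is affine and $\SAut(X)$ is abelian, then $\Aut^\circ(X)$ is a semidirect product of a torus and $\SAut(X)$. This settles Question~\ref{que}, in its biregular form, for such varieties. Theorem~\ref{main-thm} imposes no condition on $X$, but its conclusion is birational. We do not settle the biregular form of the question in general.

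Varieties with a transitive automorphism group are studied in \cite{ASZ22}. A variety is known to be unirational if it is generically flexible \cite[Proposition~5.1]{AFKKZ13}, or if its automorphism group is generically $2$-transitive and contains a nontrivial connected algebraic subgroup \cite{Pop14}. In both cases, the parameterization is an orbit map of a product of algebraic subgroups. One could try to prove Corollary~\ref{cor:hom} by dividing by such subgroups step by step. This would at best give a tower of fibrations with unirational fibers. Such a tower is rationally connected \cite{GHS03}, but its unirationality is unknown even for conic bundles over $\PP^2$. The difficulty is that a ruling of the base of a fibration need not lift to the total space.

Our main step, Theorem~\ref{thm:rel}, produces a ruling of the total space that is transverse to the fibration, whenever a family of fiber-preserving maps degenerates on the base. For the identity fibration, it is the classical fact that birational families of a non-ruled variety do not degenerate, see \cite{Abh56, MM64}. The proof combines a form of the ruled residue theorem \cite{Ohm83} with the specialization map of Kontsevich and Tschinkel \cite{KT19}, which originates in the work of Nicaise and Shinder \cite{NS19}.

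The paper has two further sections. Section~\ref{sec:bir} deals with birational transformations and ends with the proof of Theorem~\ref{thm:bir}. In Section~\ref{sec:aut} we pass to automorphisms. Theorem~\ref{main-thm} is proved in subsection~\ref{ss:main}, and its corollaries in subsections~\ref{ss:lie} and~\ref{ss:hom}.

\section{Birational transformations}\label{sec:bir}
From now on, $K=\kk(X)$, $R=R(X)$, and $n=\dim X$.

\subsection{Rulings}
We recall a classical fact.

\begin{lem}[{\cite{Ros56, Mat63}}]\label{lem:ros}
Let $H=\Ga$ (resp.\ $H=\Gm$) act nontrivially on a variety $Z$. Then $\kk(Z)=\kk(Z)^H(t)$, where $t$ is transcendental over $\kk(Z)^H$ and $h^*t=t+h$ (resp.\ $h^*t=h^mt$ for a fixed $m\neq0$) for all $h\in H$. In particular, $\kk(Z)^H$ is a ruling.
\end{lem}

Conversely, a ruling $K=M(t)$ defines the $M$-derivation $\p/\p t$. Its kernel is $M$, and it is locally nilpotent on $B[t]$ for any affine algebra $B$ with $\Frac B=M$. We call it a \emph{ruling derivation}. Every ruling is algebraically closed in $K$, and $\Bir(X)$ permutes the rulings. Hence $R$ is algebraically closed in $K$ and stable under $\Bir(X)$.

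\begin{prop}\label{prop:fibers}
Let $Y$ be a model of $R$. The ruling derivations span $\Der_R(K)$ over $K$, and the general fibers of $X\dashrightarrow Y$ are irreducible and unirational.
\end{prop}

\begin{proof}
Let $\cD$ be the $K$-span of the ruling derivations. It is stable under $\Bir(X)$, and its common kernel is $R$. Choose a basis $\p_i=\p/\p t_i$, $i=1,\ldots,r$, of $\cD$, where $K=M_i(t_i)$. Let $\varphi_i(s)\in\Bir(X)$ be the translation $t_i\mapsto t_i+s$ over $M_i$, and consider the rational map
\[\Phi\colon\AA^r\times X\dashrightarrow X,\qquad
\Phi(s,x)=\varphi_1(s_1)\circ\cdots\circ\varphi_r(s_r)(x).\]
Its derivative in $s_i$ is the value at $\Phi(s,x)$ of a $\Bir(X)$-conjugate of $\p_i$, hence is tangent to $\cD$. At $s=0$ these derivatives are the vectors $\p_i(x)$.

Therefore, there is a smooth dense open set $X^\circ\subset X$ with the following properties. The $\p_i$ are regular on $X^\circ$, the map $\Phi$ is regular along $\{0\}\times X^\circ$, and for $x\in X^\circ$ the closure $Z_x\subset X^\circ$ of the image of $\Phi(\cdot,x)$ is a unirational variety of dimension $r$ to which all the $\p_i$ are tangent.

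If $x'\in Z_x$, then the formal germ of $\Phi(\cdot,x')$ at $0$ lies in $Z_x$, since it is a composition of formal flows of the $\p_i$. Hence $Z_{x'}=Z_x$. Taking closures in a projective model of $X$, we obtain a rational map $x\mapsto Z_x$ to a Hilbert scheme, whose general fibers are the $Z_x$. The functions pulled back by this map are killed by $\cD$, and so $\trdeg R\ge n-r$. Since $\cD\subset\Der_R(K)$, we conclude that $\trdeg R=n-r$ and $\cD=\Der_R(K)$.

As $R$ is algebraically closed in $K$, a general fiber of $X\dashrightarrow Y$ is irreducible. It has dimension $r$, and the functions in $R$ are constant on each $Z_x$. Hence this fiber is birational to some $Z_x$.
\end{proof}

The next lemma is a version of \cite[Theorem~2.2]{BKK13}. We include a short proof.

\begin{lem}\label{lem:flex}
If $R(X)=\kk$, then $X$ is stably birational to a generically flexible affine variety.
\end{lem}

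\begin{proof}
We may assume that $n\ge2$. Choose rulings $K=M_i(t_i)$, $i=1,\ldots,n$, whose derivations $\p_i$ form a basis of $\Der(K)$. Choose affine algebras $C_i$ with $\Frac C_i=M_i$, and nonzero $g_i\in C_i[t_i]$ such that $B=C_i[t_i][1/g_i]$ does not depend on $i$. With new variables $f_1,\ldots,f_n$, put
\[B_i=C_i[f_i^{\pm1}]\,[\,t_i,\ f_j/g_i\ (j\ne i)\,]\subset K(f_1,\ldots,f_n).\]
For $j\ne i$ we have
\[B_i[1/f_j]=B[f_1,\ldots,f_n][1/(f_if_j)]=B_j[1/f_i].\]
Thus, after multiplication by a power of $f_i$, a finite set of generators of $B_i$ lies in $\bigcap_jB_j$. These products, together with the $f_i$, generate the algebra of an affine variety $E$ such that $\cO(E)[1/f_i]=B_i$ for all $i$. In particular, $E$ is birational to $X\times\AA^n$.

The algebra $B_i$ is a polynomial ring over $C_i[f_i^{\pm1}]$. Each of its partial derivatives, multiplied by a high power of $f_i$, is a locally nilpotent derivation of $\cO(E)$. The derivative with respect to $f_j/g_i$ equals $g_i\,\p/\p f_j$, and the one with respect to $t_i$ restricts to $\p_i$ on $K$. So the locally nilpotent derivations span the tangent space at a general point of $E$, and $\SAut(E)$ has an open orbit.
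\end{proof}

\subsection{Families over a curve}
\begin{nota}
Let $C$ be a smooth curve. For a subfield $F\subset K$, put $F_C=\Frac(F\otimes_\kk\kk(C))$. A birational family of $X$ over $C$ is the same as a $\kk(C)$-automorphism $\gamma$ of $K_C$. For $c\in C$, let $v_c$ be the order of vanishing along $X\times\{c\}$. Its residue field on $F_C$ is $F$.

If $\gamma(F_C)=F_C$, we say that $\gamma$ is \emph{regular at $c$ on $F$} if $v_c\circ\gamma=v_c$ on $F_C$. In this case, $\gamma$ induces a $\kk$-automorphism $\gamma_c$ of $F$. Every $\gamma$ is regular on $K$ at all but finitely many points of $C$.
\end{nota}

\begin{lem}\label{lem:stable}
Let $F$ be a $\Bir(X)$-stable subfield that is algebraically closed in $K$. Then $\gamma(F_C)=F_C$ for every birational family $\gamma$.
\end{lem}

\begin{proof}
Extend the derivations $\p\in\Der_F(K)$ to $K_C$ by $\kk(C)$-linearity. Since $K/F$ is a regular extension, their common kernel is $F_C$. Let $f\in F$. For almost all $c$, the restriction of $\p(\gamma(f))$ to $X\times\{c\}$ equals $\p(\gamma_c(f))=0$. Hence $\p(\gamma(f))=0$, and so $\gamma(f)\in F_C$. The same applies to $\gamma^{-1}$.
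\end{proof}

\subsection{Specialization of birational types}
For a field $\kappa$ of characteristic zero, let $\Burn(\kappa)$ be the free abelian group on the $\kappa$-isomorphism classes $[L/\kappa]$ of finitely generated field extensions of $\kappa$. The class of a smooth $\kappa$-scheme of finite type is the sum of the classes of the function fields of its components.

\begin{thm}[{Kontsevich--Tschinkel, \cite[Section~3]{KT19}}]\label{thm:KT}
Let $\Lambda$ be a complete discretely valued field with valuation ring $\cO_\Lambda$ and residue field $\kappa$ of characteristic zero. Let $L/\Lambda$ be a finitely generated field extension. Choose a regular proper model of $L$ over $\cO_\Lambda$ whose special fiber is a simple normal crossing divisor, possibly non-reduced, with components $D_i$, $i\in I$. Put $D_J=\bigcap_{i\in J}D_i$. Then
\[\rho(L/\Lambda)=\sum_{\emptyset\ne J\subset I}(-1)^{|J|-1}\,[D_J\times\AA^{|J|-1}]\in\Burn(\kappa)\]
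does not depend on the choice of the model.
\end{thm}

Let $F$ be algebraically closed in $K$. For any field extension $\Lambda/F$, the ring $K\otimes_F\Lambda$ is a domain; we denote its fraction field by $K\Lambda$. Using the constant model obtained from a smooth projective model of $K/F$, we find that
\begin{equation}\label{eq:const}
\rho(K\Lambda_0/\Lambda_0)=[K/F]\qquad\text{for}\quad\Lambda_0=F((u)).
\end{equation}

\subsection{A symmetry of exceptional valuations}
The following proposition is a form of the ruled residue theorem \cite{Ohm83}. What we need beyond that theorem is that the ruling of the residue field comes from a $\Gm$-action that fixes $F$ pointwise.

\begin{prop}\label{prop:val}
Let $F/\kk$ be a function field of transcendence degree $d$. Let $v\ne v_c$ be a valuation of $F_C$ with value group $\ZZ$ that restricts to $\ord_c$ on $\kk(C)$, and whose residue field $\kappa$ has transcendence degree $d$ over $\kk$. Let $\Lambda$ be the completion of $(F_C,v)$. Then there are a finite extension $F'=\kk(S)$ of $F$ in $\Lambda$, a smooth variety $T$ with a dominant morphism $T\to S$, and a prime divisor $T_0\subset T$, such that:
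\begin{itemize}
\item[$(i)$] $\kk(T)$ embeds over $F'$ as a dense subfield of $\Lambda$, and $v$ restricts to $\ord_{T_0}$;
\item[$(ii)$] $\Gm$ acts on $T$ over $S$, preserves $T_0$, and acts nontrivially on $T_0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $u$ be a local parameter of $C$ at $c$. Since $\kk(u)$ is dense in $\kk(C)$, the field $F(u)$ is dense in $\Lambda$.

The restriction $v|_F$ is nontrivial. Indeed, otherwise the ring of $v$ would contain $F\otimes_\kk\cO_{C,c}$ and would dominate its localization at the maximal ideal $(u)$, which is the ring of $v_c$. So the residue field of $v|_F$ has transcendence degree less than $d$. The same holds for the residue field $\kappa^{\mathrm a}$ of the algebraic closure $F^{\mathrm a}$ of $F$ in $\Lambda$. Hence $F^{\mathrm a}$ is not dense in $\Lambda$, and $u$ is not in its closure. We can therefore choose $\alpha\in F^{\mathrm a}$ with $v(u-\alpha)$ maximal. Put $x=u-\alpha$.

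We claim that if $\beta\in F^{\mathrm a}$, $m\ge1$, and $v(x^m/\beta)=0$, then the residue of $x^m/\beta$ is transcendental over $\kappa^{\mathrm a}$. Suppose not. By Hensel's lemma, $\kappa^{\mathrm a}$ is algebraically closed in $\kappa$. After multiplying $\beta$ by a unit of $F^{\mathrm a}$, we may assume that the residue is $1$. By Hensel's lemma again, $x^m/\beta=\varepsilon^m$ for some $\varepsilon\in\Lambda$ with residue $1$. Then $x/\varepsilon\in F^{\mathrm a}$ and
\[v\bigl(u-(\alpha+x/\varepsilon)\bigr)=v(x-x/\varepsilon)>v(x).\]
This contradicts the choice of $\alpha$ and proves the claim.

The claim excludes cancellation among the terms of least value of a polynomial in $x$. That is,
\begin{equation}\label{eq:monomial}
v\Bigl(\sum_l\beta_lx^l\Bigr)=\min_l v(\beta_lx^l)\qquad\text{for}\quad\beta_l\in F^{\mathrm a}.
\end{equation}
Let $a=v(x)$, and choose $\varpi\in F^{\mathrm a}$ such that $b=v(\varpi)>0$ generates the value group of $F^{\mathrm a}$. Put $F'=F(\alpha,\varpi)$. The field $F'(x)=F'(u)$ is dense in $\Lambda$. So \eqref{eq:monomial} shows that $ai+bj=1$ for some integers $i,j$. Set
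\[z=x^i\varpi^j,\qquad t=x^b/\varpi^a.\]
Then
\[v(z)=1,\qquad v(t)=0,\qquad z^b=\varpi t^i,\qquad x=z^at^j.\]

Let $\kappa'$ be the residue field of $F'$. By \eqref{eq:monomial} and density, $\kappa=\kappa'(\bar t)$, and $\bar t$ is transcendental over $\kappa'$ by the claim. Hence $\trdeg\kappa'=d-1$, and $v|_{F'}$ is a divisorial valuation by Zariski's lemma \cite[Lemma~2.45]{KM98}. Choose a smooth affine model $S$ of $F'$ on which $\varpi$ is a regular function whose zero scheme is a smooth prime divisor $S_0$, with $v|_{F'}=b\cdot\ord_{S_0}$. Define
\[T=\{z^b=\varpi t^i\}\subset S\times\AA^1_z\times(\AA^1_t\setminus\{0\}),\qquad
T_0=\{z=0\}\cong S_0\times(\AA^1_t\setminus\{0\}).\]
The hypersurface $T$ is smooth. Its dense open subset $T\setminus T_0$ is isomorphic to $(S\setminus S_0)\times(\AA^1_x\setminus\{0\})$. So $T$ is irreducible and $\kk(T)=F'(x)$. The valuation $v$ is nonnegative on $\cO(T)$. Its center is $T_0$, because $\cO(S_0)[t^{\pm1}]$ injects into $\kappa$. This proves (i).

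The action $x\mapsto\lambda x$ of $\Gm$ on $F'(x)$ is given on $T$ by $(z,t)\mapsto(\lambda^iz,\lambda^bt)$. Since $b>0$, this proves (ii).
\end{proof}

\subsection{Transverse rulings}
\begin{thm}\label{thm:rel}
Let $F$ be a subfield that is algebraically closed in $K$, and let $\gamma$ be a birational family over $C$ with $\gamma(F_C)=F_C$. Let $c\in C$.
\begin{itemize}
\item[$(a)$] If $\gamma$ is not regular at $c$ on $F$, then $K$ has a ruling that does not contain $F$.
\item[$(b)$] If $\gamma$ is regular at $c$ on $F$, then the automorphism $\gamma_c$ of $F$ extends to an automorphism of $K$.
\end{itemize}
\end{thm}

\begin{proof}
Consider the valuation $v=v_c\circ\gamma$ on $F_C$, with completion $\Lambda$ and residue field $\kappa$. We compute $\rho(K\Lambda/\Lambda)$ in two ways.

The map $\gamma\colon(F_C,v)\to(F_C,v_c)$ is an isometry. It extends to an isomorphism $\Lambda\to\Lambda_0=F((u))$, and induces a $\kk$-isomorphism $\sigma\colon\kappa\to F$. We have
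\[K\Lambda=\Frac(K_C\otimes_{F_C}\Lambda)\quad\text{and}\quad
K\Lambda_0=\Frac(K_C\otimes_{F_C}\Lambda_0).\]
Since $\gamma$ is an automorphism of $K_C$, the isomorphism $\Lambda\to\Lambda_0$ extends to an isomorphism $K\Lambda\to K\Lambda_0$. Thus \eqref{eq:const} gives
\begin{equation}\label{eq:first}
\rho(K\Lambda/\Lambda)=[K/\kappa],\qquad\text{where $\kappa$ is embedded in $K$ by $\sigma$.}
\end{equation}

In case (b) we have $v=v_c$, $\kappa=F$, and $\sigma=\gamma_c$. By \eqref{eq:const} and \eqref{eq:first}, the inclusion $F\subset K$ and its composition with $\gamma_c$ define isomorphic extensions of $F$. This proves (b).

In case (a) we have $v\ne v_c$, and Proposition~\ref{prop:val} applies. Choose a variety $W$ and a projective dominant morphism $W\to S$ with $\kk(W)=KF'$. Its generic fiber is geometrically integral, so $W\times_ST$ has a unique component $W_T$ that dominates $T$. We give $W_T$ the reduced structure. The group $\Gm$ acts on $W_T$ through the second factor. By equivariant resolution of singularities \cite[Chapter~3]{Kol07}, there is a $\Gm$-equivariant projective birational morphism $\cW\to W_T$ such that $\cW$ is smooth and the preimage of $T_0$ in $\cW$ is a simple normal crossing divisor.

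By Proposition~\ref{prop:val}(i), we have $\cO_\Lambda=\widehat\cO_{T,T_0}$ and $\kappa=\kk(T_0)$. The base change of $\cW\to T$ to $\cO_\Lambda$ is a model of $K\Lambda$ as in Theorem~\ref{thm:KT}. Hence
\begin{equation}\label{eq:second}
\rho(K\Lambda/\Lambda)=\sum_D\pm\,[\kk(D\times\AA^{e_D})/\kk(T_0)],
\end{equation}
where $e_D\ge0$ and $D$ runs over the irreducible strata of the preimage of $T_0$ that dominate $T_0$.

The group $\Burn(\kappa)$ is free, so the class \eqref{eq:first} occurs among the terms of \eqref{eq:second}. That is, for some $D$ there is a $\kk$-isomorphism
\[\kk(D\times\AA^{e_D})\cong K\quad\text{that maps $\kk(T_0)$ onto $F$.}\]
Since $\Gm$ is connected, it preserves $D$. Let it act trivially on $\AA^{e_D}$. The dominant morphism $D\times\AA^{e_D}\to T_0$ is equivariant, and the action on $T_0$ is nontrivial. By Lemma~\ref{lem:ros}, the field of $\Gm$-invariants is a ruling of $\kk(D\times\AA^{e_D})$, and it does not contain $\kk(T_0)$. Its image in $K$ is the required ruling.
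\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
By Lemma~\ref{lem:stable}, every birational family preserves $R_C$. All rulings of $K$ contain $R$. So the first assertion is Theorem~\ref{thm:rel} for $F=R$.

Let $F$ be a $\Bir(X)$-stable subfield, algebraically closed in $K$, on which no birational family degenerates. Given a ruling $K=M(t)$, consider the family $\gamma\colon t\mapsto t+1/u$ over $M$, with parameter $u\in\AA^1$. The automorphism $\gamma_0$ of $F$ sends $f\in F\subset M(t)$ to its value at $t=\infty$, which lies in $M$. Hence $F=\gamma_0(F)\subset M$. Thus $F\subset R$.
\end{proof}

\begin{rem}\label{rem:cubic}
Let $X$ be a smooth complex cubic threefold. It is unirational and not rational \cite{CG72}. Since unirational surfaces are rational, $X$ is not ruled, and $R(X)=K$. Let $\iota_p$ be the birational involution defined by projection from $p\in X$. The maps $\iota_p\circ\iota_{p_0}$, $p\in X$, form an irreducible family through the identity that moves a general point over a dense subset. Since $q(X)=0$, Theorem~\ref{main-thm} fails for connected groups of birational transformations.
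\end{rem}

\section{Case of automorphisms}\label{sec:aut}
\subsection{Reduction to a regular action}
\begin{lem}\label{lem:model}
There are an $\Aut(X)$-stable dense open set $U\subset X$, a smooth model $Y$ of $R$ on which $\Aut(X)$ acts by automorphisms, and a smooth surjective equivariant morphism $\pi\colon U\to Y$. Every family of automorphisms of $X$ induces a family of automorphisms of $Y$.
\end{lem}

\begin{proof}
Choose a dense open set $U_1\subset X$ with a smooth surjective morphism $\pi_1$ onto a smooth model $Y_1$ of $R$. By faithful flatness,
\[\cO_{Y_1,\pi_1(x)}=R\cap\cO_{X,x}\qquad\text{for}\quad x\in U_1.\]
The union $U$ of the sets $g(U_1)$, $g\in\Aut(X)$, is covered by finitely many of them. Since $R$ is stable, each $g(U_1)$ maps smoothly onto a model of $R$ whose local rings are the $R\cap\cO_{X,x}$, $x\in g(U_1)$.

Glue these finitely many models by identifying points with the same local ring, that is, along the largest open sets on which the birational maps between them are isomorphisms. We obtain a smooth integral scheme $Y$ of finite type and a smooth surjection $\pi\colon U\to Y$. The points of $Y$ are determined by their local rings, and $\Aut(X)$ permutes these rings. So $\Aut(X)$ acts on $Y$, and $\pi$ is equivariant.

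Let $\Delta\subset Y\times Y$ be the diagonal. The set $\overline\Delta\setminus\Delta$ has dimension less than $\dim Y$. The closure of its projection to $Y$ is therefore a proper closed invariant subset. We remove it from $Y$, and its preimage from $U$. Then $Y$ is separated.

Finally, let $(g_p)_{p\in P}$ be a family of automorphisms of $X$. The morphism $(x,p)\mapsto\pi(g_p(x))$ is constant on the fibers of the smooth surjection $U\times P\to Y\times P$. Hence it descends to $Y\times P$. The same holds for the inverse family.
\end{proof}

\begin{nota}
We fix $\pi\colon U\to Y$ as in Lemma~\ref{lem:model}. We write $\bar g\in\Aut(Y)$ for the image of $g\in\Aut(X)$, and $A\subset\Aut(Y)$ for the image of $\Aut^\circ(X)$.
\end{nota}

\subsection{Rigidity}
The next lemma is where regularity of the action is essential. Its proof uses the connection attached to a curve of automorphisms, as in \cite[Section~3]{Per26}.

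\begin{lem}\label{lem:rigid}
Let $(g_p)_{p\in P}$ be a family of automorphisms of $X$, and let $y\in Y$. If $\bar g_p(y)$ does not depend on $p$, then $\bar g_p$ does not depend on $p$.
\end{lem}

\begin{proof}
Any two points of $P$ lie on an irreducible curve. So we may assume that $P$ is a dense open subset of a smooth projective curve $C$. Composing with a fixed automorphism, we may also assume that $\bar g_p(y)=y$ for all $p$. Let $\gamma$ be the automorphism of $R_C=\kk(Y\times C)$ given by pullback under the family $(\bar g_p)$. By Theorem~\ref{thm:bir}, it preserves $v_c$ for every $c\in C$.

Fix $c\in C$ and a local parameter $u$ at $c$. Choose a neighborhood $B$ of $c$ such that $u\colon B\to\AA^1$ is \'etale and $B\setminus\{c\}\subset P$. Put
\[\theta=\gamma\circ\frac{\p}{\p u}\circ\gamma^{-1}.\]
This vector field is regular on $Y\times(B\setminus\{c\})$, and it preserves the ring of $v_c$. Since $Y\times B$ is smooth, $\theta$ is regular on all of $Y\times B$. We have $\theta(u)=1$. Moreover, $\theta$ is tangent to $\{y\}\times B$, because this holds over $B\setminus\{c\}$. Hence, for every $j\ge1$, it acts on
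\[N=(\cO_{Y,y}/\fm_y^j)\otimes_\kk\cO_{C,c}.\]

Let $f\in\cO_{Y,y}$. The function $\gamma(f)$ is regular along $\{y\}\times P$ and is killed by $\theta$. Let $\phi$ be its class in $(\cO_{Y,y}/\fm_y^j)\otimes_\kk\kk(C)$. Suppose that $\phi=u^{-e}\psi$ with $e>0$ and $\psi\in N\setminus uN$. Then $\theta(\phi)=0$ gives $e\psi=u\,\theta(\psi)\in uN$, a contradiction.

Thus $\phi$ has no pole at any point of the projective curve $C$, and so it is constant. As $j$ is arbitrary, $\bar g_p^*f$ does not depend on $p$. The lemma follows.
\end{proof}

\subsection{The abelian variety}\label{ss:main}
\begin{lem}\label{lem:bounded}
There is a family $(g_p)_{p\in P}$ of automorphisms of $X$ such that $A=\{\bar g_p\mid p\in P\}$.
\end{lem}

\begin{proof}
Fix $y\in Y$. Among the families $(g_s)_{s\in V}$ that contain the identity, choose one for which the closure $O$ of $\{\bar g_s(y)\mid s\in V\}$ has maximal dimension. Let $h\in\Aut^\circ(X)$, and choose a family $(h_w)_{w\in W}$ with $h_{w_0}=\mathrm{id}$ and $h_{w_1}=h$. We may assume that $V$ and $W$ are normal.

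By maximality, $(w,s)\mapsto\bar h_w\bar g_s(y)$ is a dominant morphism $W\times V\to O$. It factors through the normalization $O'$ of $O$ in the algebraic closure of $\kk(O)$ in $\kk(W\times V)$. The general fibers of $W\times V\to O'$ are irreducible.

The images of $\{w_0\}\times V$ and $\{w_1\}\times V$ in $O$ both have dimension $\dim O$. So both slices dominate $O'$, and a general fiber contains points $(w_0,s_0)$ and $(w_1,s_1)$. Lemma~\ref{lem:rigid}, applied to this fiber, gives $\bar g_{s_0}=\bar h\bar g_{s_1}$. Therefore, the family $(g_{s}g_{s'}^{-1})$ parameterized by $P=V\times V$ has the required property.
\end{proof}

We use the following theorem of Ramanujam \cite{Ram64}; see also \cite{CKRvS26a}. Let $G\subset\Aut(Y)$ be a subgroup in which every element is joined to the identity by a family with members in $G$. Suppose that the injective families with members in $G$ have bounded dimension. Then $G$ is a connected algebraic group acting regularly on $Y$.

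\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $P$ be as in Lemma~\ref{lem:bounded}. For a family $(a_b)_{b\in B}$ of automorphisms of $Y$ with members in $A$, the set
\[\Gamma_B=\{(b,p)\in B\times P\mid a_b=\bar g_p\}\]
is closed and projects onto $B$. If the family is injective, then $\Gamma_B$ projects injectively to $P$, and so $\dim B\le\dim P$. By Ramanujam's theorem, $A$ is a connected algebraic group acting regularly on $Y$.

Suppose that $A$ contains a subgroup $H$ isomorphic to $\Ga$ or $\Gm$. Then $\Gamma_H$ contains an irreducible curve that dominates $H$. Let $C$ be its smooth projective model, and let $h\in\kk(C)$ be the pullback of the coordinate of $H$. The projection to $P$ defines a birational family $\gamma$ of $X$ over $C$. By Lemma~\ref{lem:ros}, there is a nonzero $t\in R$ such that
\[\gamma(t)=t+h\qquad\text{or}\qquad\gamma(t)=h^mt,\quad m\neq0.\]
At a pole $c$ of $h$, we get $v_c(\gamma(t))\ne0=v_c(t)$. This contradicts Theorem~\ref{thm:bir}. Hence $A$ has no nontrivial connected linear subgroup. By Chevalley's theorem, $A$ is an abelian variety.

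The Nishi--Matsumura theorem \cite{Mat63} says that, for a faithful action of a connected algebraic group on a smooth variety, the induced homomorphism to the Albanese variety has affine kernel. Hence $\dim A\le q(Y)\le q(X)$.
\end{proof}

\begin{rem}
The field $R(X)$ is a birational invariant. So, if $q(X)=0$, it is exactly the field of common invariants of the groups $\Aut^\circ(X')$, where $X'$ runs over the varieties birational to $X$.
\end{rem}

\subsection{The Lie algebra of an affine variety}\label{ss:lie}
\begin{proof}[Proof of Corollary~\ref{cor:lie}]
The stabilizer in $A$ of any point of $Y$ lies in the kernel of the homomorphism from $A$ to the Albanese variety of $Y$, and this kernel is finite. As the action is faithful, there is a point $y=\pi(x)$ with trivial stabilizer. Its orbit is closed and isomorphic to $A$. Thus the homomorphism
\[\chi\colon\Aut^\circ(X)\to A,\qquad g\mapsto\bar g,\]
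is identified with $g\mapsto\pi(g(x))$. In particular, it is a morphism on every algebraic subset of $\Aut^\circ(X)$.

Differentiate the identity $\pi(g(x'))=\chi(g)\cdot\pi(x')$, $x'\in U$, with respect to $g$ at $g=\mathrm{id}$. We find that every $\xi\in\Lie(\Aut(X))$ preserves $R$ and acts on it by the vector field of $d\chi(\xi)\in\Lie(A)$. Let $\fn$ be the kernel of the restriction map $\Lie(\Aut(X))\to\Der(R)$. The quotient by $\fn$ embeds in $\Lie(A)$, so it is abelian of dimension at most $q(X)$. Since $\fn\subset\Der_R(K)$, Proposition~\ref{prop:fibers} completes the proof.
\end{proof}

\subsection{Homogeneous varieties}\label{ss:hom}
\begin{proof}[Proof of Corollary~\ref{cor:hom}]
(a) A dense orbit of $\Aut^\circ(X)$ lies in $U$. Its image is a dense orbit of $A$ in $Y$, which is closed because $A$ is complete. So the commutative group $A$ acts faithfully and transitively on $Y$, and $Y\cong A$.

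By Proposition~\ref{prop:fibers}, the general fibers of $\pi$ are irreducible and unirational. Every rational map from $X$ to an abelian variety is constant on them, hence factors through $\pi$. Thus $\pi$ is the Albanese map.

Choose rulings whose derivations form a basis of $\Der_R(K)$. They restrict to rulings of a general fiber $Z$ of $\pi$, and their derivations span $\Der(\kk(Z))$. So $R(Z)=\kk$, and Lemma~\ref{lem:flex} applies to $Z$.

(b) Here $U=X$, and $\Aut^\circ(X)$ permutes the fibers of $\pi\colon X\to A$ transitively. So all of them are isomorphic to a unirational variety $Z=\pi^{-1}(0)$. Let $P$ be as in Lemma~\ref{lem:bounded}. The morphism $P\to A$, $p\mapsto\bar g_p(0)$, is surjective and generically smooth. Hence there is a locally closed subvariety $A'\subset P$ that is \'etale over $A$. The map $(p,z)\mapsto(p,g_p(z))$ is an isomorphism $A'\times Z\to A'\times_AX$. By homogeneity, $\pi$ is \'etale locally trivial everywhere.

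Finally, suppose that $\kk$ is uncountable and $\Aut(X)$ is transitive. The variety $X$ is defined over a countable algebraically closed subfield $\kk_0$. Every automorphism is defined over a finitely generated $\kk_0$-subalgebra of $\kk$, and so belongs to a family defined over $\kk_0$. There are only countably many such families. Given $x\in X$, one of them, say $(g_s)_{s\in V}$, must move $x$ over a dense constructible subset. For a fixed $s_0\in V$, the automorphisms $g_{s_0}^{-1}g_s$ lie in $\Aut^\circ(X)$. Thus every orbit of $\Aut^\circ(X)$ contains a dense open set, and there is only one orbit.
\end{proof}

\begin{rems}
1. For an arbitrary variety $X$, the orbits of $\Aut^\circ(X)$ are locally closed subvarieties \cite{Ram64, Pop14}. Corollary~\ref{cor:hom}(b) applies to each of them.

2. In Corollary~\ref{cor:hom}, unirationality cannot be improved to stable rationality. Indeed, there are finite subgroups $\Gamma\subset\mathrm{SL}_m$ for which the affine variety $\mathrm{SL}_m/\Gamma$ is not stably rational, see \cite{Pop11}.
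\end{rems}

\end{document}
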